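# Exact parafermion ground states of condensate trenches in a bosonic quantum Hall fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trenches that exchange pairs of atoms with a Bose-Einstein condensate are predicted to bind parafermionic zero modes in a bosonic fractional quantum Hall fluid. The prediction rests on an edge theory whose pairing field is assumed to be pinned. We construct a short-range microscopic Hamiltonian for this system at filling $1/m$ and find all of its ground states. For $k$ trenches there are exactly $2(2m)^{k-1}$, and exactly $(m/2)^{k-1}$ remain when single atoms tunnel at the endpoints. These counts hold at every system size and nonzero pairing strength, and they persist for a quantized, gapless condensate at fixed atom number. At zero net field and large particle-hole density we also prove, with no screening hypothesis, that local operators distinguish the protected states only by an exponentially small amount. We do not prove a spectral gap.

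---

Defects can make an Abelian topological phase a source of non-Abelian statistics. A well-known example is a trench in a fractional quantum Hall (FQH) fluid whose banks are paired by a superconductor. Its ends bind parafermionic zero modes, which generalize Majorana modes [1–4]. In topological field theory the trench is a branch cut that conjugates the charge of each anyon crossing it [5].

Maghrebi, Ganeshan, Clarke, Gorshkov, and Sau proposed a cold-atom version in which a Bose-Einstein condensate (BEC) replaces the superconductor [6]. For $k$ trenches in the Laughlin state at filling $1/m$, with $m$ even, they found the degeneracies

$$D=2(2m)^{k-1},\qquad D'=(m/2)^{k-1}\tag{1}$$

with and without conservation of boson parity. Their derivation integrates out the BEC to second order, keeps the local part of the result, and takes the resulting cosine to be strong and the trench to be long. For weakly coupled edges that cosine has scaling dimension $m$, so it is irrelevant whenever $D'>1$.

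Recent analyses of other host states also start from edge theory [7–9]. Microscopic evidence is numerical, both for superconducting trenches [10] and for bilayer defects [11]. Twist defects are exactly solvable in stabilizer models [12], but those models have no Hall effect. We know of no microscopic FQH Hamiltonian for which the degeneracy of pairing trenches, or its protection, has been proved.

In this Letter we give such a Hamiltonian. We obtain its ground states in closed form, derive Eq. (1) and the parafermion algebra exactly, bound the matrix elements of local operators, and quantize the condensate. Several ingredients are borrowed. The kinetic term adapts solvable models of flux attachment [13]. The wavefunctions are conformal blocks in the sense of Moore and Read [14], with twist fields treated on a double cover [15]. The relation between defects and higher genus is known in field theory [5,16], and our counting follows the approach used for Laughlin states on Riemann surfaces [17]. Sopenko has built related lattice states from vertex algebras [18].

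*Model.*—We place the fluid on a sphere with stereographic coordinate $z$ and $N_\phi$ flux quanta. It contains two kinds of bosons, particles $b$ and holes $a$, with atom numbers $q=+1$ and $q=-1$, like the doublons and vacancies of a Mott insulator. The trenches are $k\ge2$ disjoint analytic arcs that avoid $z=\infty$ and end at $e_1,\dots,e_{2k}$.

A trench will turn particles into holes. We therefore regard the two species as living on the upper and lower sheets of the surface

$$\Sigma:\quad y^2=\prod_{j=1}^{2k}(z-e_j),$$

cut along the trenches. Its genus is $g=k-1$, and $\iota$ denotes the exchange of sheets. A state is a sequence of symmetric functions $\Psi_N(p_1,\dots,p_N)$ on $\Sigma$, with $\|\Psi\|^2=\sum_N\int|\Psi_N|^2/N!$. The metric on $\Sigma$ is smooth, conformal, and $\iota$-invariant. It equals the round metric except within a fixed distance $R$ of the endpoints.

The interactions are specified by a Jastrow factor. Let $\mathcal G(p,p')$ be the potential that is odd under $\iota$ and solves $-\nabla^2\mathcal G=2\pi(\delta_{p'}-\delta_{\iota p'})$. Let $\mu_p$ be a smooth unit charge within distance $R$ of $p$ that reproduces harmonic functions, $\int h\,d\mu_p=h(p)$, such as a radial bump. With $\mathcal G_R(p,p')=\iint\mathcal G\,d\mu_p\,d\mu_{p'}$, define $J>0$ by

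$$J^2=\prod_i(1+|z_i|^2)^{-q_iN_\phi}\exp\Big[-m\sum_{i,j}(\mathcal G_R-\mathcal G)(p_i,p_j)\Big].\tag{2}$$

On the diagonal, $\mathcal G(p,p)$ means $\lim_{p'\to p}[\mathcal G(p,p')+\ln|z-z'|]$. Smearing does not change the harmonic part of $\mathcal G$. Hence $J$ depends only on the local geometry and couples only bosons closer than about $2R$.

The Hamiltonian is $H=H_0+H_{\rm pair}+H_{\rm tr}$, where

$$H_0=\sum_i D_i^\dagger D_i,\qquad D_i=\bar\partial_i-\bar\partial_i\ln J,\tag{3}$$

$$H_{\rm pair}=\int_{\rm bulk} d^2x\,[P(x)-\zeta]^\dagger[P(x)-\zeta],\tag{4}$$

$$H_{\rm tr}=\sum_\pm\int_{\rm trenches} dx\,[b(x_\pm)-\Delta(x)a(x_\mp)]^\dagger[b(x_\pm)-\Delta(x)a(x_\mp)].\tag{5}$$

The first term acts away from the trenches and from coincident points. It is a Landau-level kinetic energy with finite-range two- and three-body interactions. In the second, $P(x)=\lim_{z,z'\to x}e^{im\arg(z-z')}b(z)a(z')$ annihilates a particle-hole pair, and $\zeta>0$ sets the density of such pairs. Both terms conserve the atom number $Q=N_b-N_a$.

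In the third term, $x_\pm$ are points facing each other on the two banks. The cross term creates a particle on one bank and fills a hole on the other, so it draws two atoms from the BEC. The amplitude $\Delta(x)$ may be any nowhere-vanishing real-analytic complex function on the closed arcs. For now it is a classical field.

All terms are nonnegative, so their common null vectors are the ground states. With no trenches, the argument given below leaves only

$$\Psi/J\propto\frac{\prod_{i<j}(z_i-z_j)^m\prod_{i<j}(z'_i-z'_j)^m}{\prod_{i,j}(z_i-z'_j)^m},$$

where $z'_j$ are the hole coordinates. Square integrability at infinity forces $Q=N_\phi/m$. The fluid is thus a Laughlin state at filling $1/m$, dressed with particle-hole pairs.

*Degeneracy.*—Let $A_p=\int_{e_1}^p\omega\in\mathbb C^g$ be the Abel map, so that $A_{\iota p}=-A_p$. Its period lattice is $\Lambda=\{w=u+\tau v:\ u,v\in\mathbb Z^g\}$, and $Y=\operatorname{Im}\tau$. Let $\theta$ be the Riemann theta function with a nonsingular odd characteristic, and let $\omega_\theta=\omega\cdot\nabla\theta(0)$. Define

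$$r(p,p')=\frac{\theta(A_p-A_{p'})}{\theta(A_p+A_{p'})},\qquad f(p)=\Big[\frac{\omega_\theta(p)}{\theta(2A_p)\,dz}\Big]^{m/2},$$

$$\Phi_N=\prod_if(p_i)\prod_{i<j}r(p_i,p_j)^m,\qquad X=\sum_iA_{p_i}.$$

The flux and $\Delta(x)$ enter through a one-body factor $t(p)$, constructed in Sec. S1 of the Supplemental Material. It obeys $t(p)t(\iota p)=1$ and equals 1 when $N_\phi=0$ and $\Delta=1$. Let $\Theta$ be the space of theta functions of level $2m$, that is, entire functions with

$$\vartheta(X+w)=e^{-2m(\pi i\,v\cdot\tau v+2\pi i\,v\cdot X)}\vartheta(X),\tag{6}$$

up to constant phases that cancel the monodromy of $t$. Its dimension is $(2m)^g$.

Our central result is that, for every $N_\phi$, $\zeta$, $\Delta$, and arrangement of trenches, the ground states of $H$ are exactly

$$\Psi_N=\zeta^{N/2}\,J\,\Phi_N\prod_it(p_i)\;\vartheta_{N\bmod2}(X),\qquad\vartheta_0,\vartheta_1\in\Theta.\tag{7}$$

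The proof uses three identities from Sec. S1.

(a) Transporting a point around a cycle multiplies $\Phi_N$ by the inverse of the factor in Eq. (6).

(b) When a particle at $z$ meets a hole at $z'$, we have $(z-z')^m\Phi_{N+2}\to\Phi_N$ and $J_{N+2}/J_N\simeq|z-z'|^m$.

(c) The modulus is that of a plasma of smeared charges:

$$|J\Phi_N|^2=e^{-E+4\pi m\operatorname{Im}X\cdot Y^{-1}\operatorname{Im}X}\prod_i(1+|z_i|^2)^{-q_iN_\phi},\qquad E=m\sum_{i,j}\mathcal G_R(p_i,p_j)\ge0.\tag{8}$$

By (a), the functions (7) are single valued. They are annihilated by $H_0$ because $\Psi/J$ is holomorphic, by $H_{\rm tr}$ because of the construction of $t$, and by $H_{\rm pair}$ because of (b). The combination $|\vartheta|^2e^{-4\pi m\operatorname{Im}X\cdot Y^{-1}\operatorname{Im}X}$ is periodic and hence bounded. So (c) gives $|\Psi_N|^2\le C^{N+1}$, and the norm is finite.

Conversely, let $\Psi$ be a null vector and put $G_N=\Psi_N/(J\Phi_N\prod t)$. The term $H_0$ makes $G_N$ holomorphic on each sheet, and $H_{\rm tr}$ continues it across the trenches by Morera's theorem. It could still be singular where $p_i=p_j$, where $p_i=\iota p_j$, or where $p_i$ lies over an endpoint or infinity. But (c) shows that $|J\Phi_N\prod t|$ is locally bounded below. Thus $G_N$ is locally square integrable, and these singularities are removable.

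By (a), $G_N$ is then a holomorphic section of the pullback of the bundle (6) under $X:\operatorname{Sym}^N\Sigma\to\mathbb C^g/\Lambda$. For $N\ge2g-1$ this map is a bundle of projective spaces [19]. The section is constant on the fibers, so $G_N=\vartheta_N(X)$ with $\vartheta_N\in\Theta$.

Finally, $H_{\rm pair}$ and (b) give $G_{N+2}(p,\iota p,\dots)=\zeta G_N(\dots)$. Adding the pair $(p,\iota p)$ does not change $X$. Therefore $\vartheta_{N+2}=\zeta\vartheta_N$ for large $N$, and the same relation fixes $G_N$ for small $N$. This proves Eq. (7). Since $X$ is onto for $N\ge g$, distinct pairs $(\vartheta_0,\vartheta_1)$ give distinct states. The degeneracy is exactly $2(2m)^{k-1}=D$, where the factor 2 labels the boson parity.

*Parafermion operators.*—For $w\in\Lambda$, the magnetic translations

$$(U_w\vartheta)(X)=e^{2\pi i\,v\cdot X+\pi i\,v\cdot\tau v/2m}\,\vartheta(X+w/2m)$$

preserve $\Theta$ and satisfy

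$$U_wU_{w'}=e^{i\pi(u\cdot v'-v\cdot u')/m}\,U_{w'}U_w.\tag{9}$$

The integer $u\cdot v'-v\cdot u'$ is the intersection number of the two cycles. The operator $U_w$ is a scalar for $w\in2m\Lambda$. Otherwise it is traceless, by Eq. (9).

These operators describe quasiparticle transfer. To insert a Laughlin quasihole at $p_0$, multiply Eq. (7) by $\prod_ir(p_i,p_0)$ and replace $\vartheta(X)$ by $\vartheta(X+A_{p_0}/m)$. The result is single valued, and it equals the original state when $p_0=e_1$.

Now carry $p_0$ from $e_1$ to $e_j$. The path lifts to a closed cycle with period $w_j=2A_{e_j}=u_j+\tau v_j$, and $r(p,e_j)=\pm e^{2\pi i\,v_j\cdot A_p}$. We therefore arrive at another ground state. Up to a constant, the map $\Gamma_j$ between the two is $(\pm1)^NU_{w_j}$.

Choose noncrossing paths and number the endpoints in the order in which the paths leave $e_1$. Any two of the cycles then meet once, at $e_1$, and can be oriented so that all intersections have the same sign. After normalization,

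$$\Gamma_j^{2m}=1,\qquad\Gamma_j\Gamma_l=e^{i\pi/m}\Gamma_l\Gamma_j\qquad(2\le j<l\le2k).\tag{10}$$

This is the algebra of the products $T_1^\dagger T_j$ of $\mathbb Z_{2m}$ parafermions $T_j$, one at each endpoint.

A single atom is removed at an endpoint by $\beta_j\propto\lim_{z\to e_j}e^{i(m/2)\arg(z-e_j)}b(z)$. Setting one point equal to $e_j$ in Eq. (7) shows that $\beta_j$ preserves the ground space. The operator $\beta_1$ exchanges $\vartheta_0$ and $\vartheta_1$, and $\beta_j\propto\beta_1U_{mw_j}$. Since $m$ is even, the $\beta_j$ commute on the ground space, and we normalize them so that $\beta_j^2=1$ there.

We can now break boson parity by adding single-atom tunneling,

$$H_{\rm end}=\sum_j(\beta_j-\sigma_j)^\dagger(\beta_j-\sigma_j),\qquad\sigma_j=\pm1.\tag{11}$$

Consider a product $\prod_{j\in I}\beta_j$. It is traceless unless $|I|$ is even and $\sum_{j\in I}A_{e_j}\in\Lambda$. On a hyperelliptic surface this happens only when $I$ is empty or contains every endpoint [19]. In particular $\prod_j\beta_j=\pm1$, and we choose $\prod_j\sigma_j$ to have this value. The number of ground states of $H+H_{\rm end}$ is then

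$$\operatorname{Tr}\prod_{j=1}^{2k}\frac{1+\sigma_j\beta_j}{2}=\frac{2D}{4^k}=(m/2)^{k-1}=D'.\tag{12}$$

*Robustness.*—An exact degeneracy is useful only if local operators cannot resolve it. For model wavefunctions this is usually inferred from a hypothesis that the associated plasma screens [20]. Here we prove it for $N_\phi=0$ and $\Delta=1$, the zero-field or Chern-insulator version of the model.

Set $R=1$. Let the sphere have area $\mathcal A$, let the endpoints be at least $L$ apart, and let $\Pi$ project onto the ground space of $H$. Consider any operator

$$O=b^\dagger(c'_1)\cdots b^\dagger(c'_{n'})\,b(c_1)\cdots b(c_n),$$

where the points lie on either sheet above a ball of radius $L/20$, and $b$ on the lower sheet means $a$.

There are constants $\zeta_0$, $L_0$, $C$, and $\xi$, depending only on $m$ and the short-distance choices in the model, with the following property. If $\zeta\ge\zeta_0$, $L\ge L_0$, and $\varepsilon=C\mathcal Ae^{-L/\xi}<1/2$, then

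$$\big\|\Pi O\Pi-o\,\beta_j^{\,|n-n'|}\,\Pi\big\|\le C\,\zeta^{(n+n')/2}\,\varepsilon\tag{13}$$

for some number $o$. Here $e_j$ is the endpoint within $L/3$ of the center of the ball. If there is no such endpoint, $\beta_j$ is replaced by 1. In addition, the operators $\Gamma_j$ and $\beta_j$ are unitary on the ground space up to $O(\varepsilon)$.

Equation (13) is an approximate Knill-Laflamme condition [21]. It extends by linearity to all local few-body operators with integrable kernels, including potential disorder, interactions, and tunneling to the BEC. The first-order splitting of the $D$ states is exponentially small for every such perturbation that preserves parity or stays far from the endpoints. On the $D'$ states each $\beta_j$ is a number, so the splitting is exponentially small for all of these perturbations. The only local operators that survive are the $\beta_j$, which shows that Eq. (11) removes all of the unprotected degeneracy.

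The proof is in Secs. S2–S4. We write each matrix element as a sum over the winding sectors of a sine-Gordon field. Each sector acts on $\Theta$ through one operator $U_w$. All sectors but one contain a domain wall of length of order $L$, and a Peierls estimate suppresses such walls at large $\zeta$.

*Quantized condensate.*—The degeneracy does not rely on a classical BEC. Introduce a Bose field $\chi$ with energy $\int\nabla\chi^\dagger\cdot\nabla\chi$ on a connected region containing the trenches. This ideal gas is gapless in the large-volume limit. Replace $\Delta$ by $\Delta\chi(x)^2$ in Eq. (5) and $\sigma_j$ by $\sigma_j\chi(e_j)$ in Eq. (11). The total atom number $\mathcal N=Q+N_\chi$ is now conserved, as in the solvable Majorana wires of Ref. [22].

In a null vector every BEC atom occupies the constant orbital. We scale $\chi$ so that it acts on such vectors as the annihilator $\chi_0$ of that orbital, and write

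$$|\Psi\rangle=\sum_{n\ge0}\frac{(\chi_0^\dagger)^n}{n!}|0\rangle\otimes\Psi^{(\mathcal N-n)},\tag{14}$$

where $\Psi^{(Q)}$ has atom number $Q$. The operator $\chi_0$ simply shifts the index $n$. The null conditions are therefore those of the classical problem, restricted to $Q\le\mathcal N$.

Each classical ground state gives a normalizable vector (14). Conversely, Sec. S5 shows that for $\mathcal N\ge1$ each restricted solution extends uniquely to a classical ground state. Thus the degeneracy at every fixed $\mathcal N\ge1$ is exactly $D$ without endpoint tunneling and $D'$ with it.

*Conclusion.*—We have solved a microscopic model of BEC trenches in a bosonic FQH fluid. The degeneracies predicted by edge theory are exact in this model, for arbitrary trench geometry and coupling profile, and they survive the quantization of the condensate. In the zero-field case at large $\zeta$, their protection follows from a proof of screening.

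The results have three limitations. The Hamiltonian is engineered, and pair exchange is included directly, not derived from single-atom tunneling. Equation (13) is established only for zero net field and a uniform classical condensate. We have also not proved a gap, so Eq. (13) controls the splitting only to first order. The recent proof of the Laughlin gap [23] concerns a different Hamiltonian, and adapting such methods to trenches is a natural next step.

## References

[1] D. J. Clarke, J. Alicea, and K. Shtengel, Nat. Commun. **4**, 1348 (2013).

[2] N. H. Lindner, E. Berg, G. Refael, and A. Stern, Phys. Rev. X **2**, 041002 (2012).

[3] M. Cheng, Phys. Rev. B **86**, 195126 (2012).

[4] A. Vaezi, Phys. Rev. B **87**, 035132 (2013).

[5] M. Barkeshli, C.-M. Jian, and X.-L. Qi, Phys. Rev. B **87**, 045130 (2013); **88**, 235103 (2013).

[6] M. F. Maghrebi, S. Ganeshan, D. J. Clarke, A. V. Gorshkov, and J. D. Sau, Phys. Rev. Lett. **115**, 065301 (2015).

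[7] J. Cao and E. Fradkin, arXiv:2610.08907.

[8] S. Bollmann, A. Haller, T. L. Schmidt, J. I. Väyrynen, and E. J. König, arXiv:2610.22348.

[9] A. Amire, arXiv:2610.01486.

[10] C. Repellin, A. M. Cook, T. Neupert, and N. Regnault, arXiv:1707.08579.

[11] Z. Liu, G. Möller, and E. J. Bergholtz, arXiv:1702.05115; M.-S. Vaezi and A. Vaezi, arXiv:1706.01192.

[12] H. Bombin, Phys. Rev. Lett. **105**, 030403 (2010); Y.-Z. You and X.-G. Wen, Phys. Rev. B **86**, 161107 (2012).

[13] S. M. Girvin, A. H. MacDonald, M. P. A. Fisher, S.-J. Rey, and J. P. Sethna, Phys. Rev. Lett. **65**, 1671 (1990); M. Greiter and F. Wilczek, Nucl. Phys. B **370**, 577 (1992). For smeared flux, see D. Lundholm and N. Rougerie, J. Stat. Phys. **161**, 1236 (2015).

[14] G. Moore and N. Read, Nucl. Phys. B **360**, 362 (1991).

[15] L. Dixon, D. Friedan, E. Martinec, and S. Shenker, Nucl. Phys. B **282**, 13 (1987); R. Dijkgraaf, E. Verlinde, and H. Verlinde, Commun. Math. Phys. **115**, 649 (1988).

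[16] M. Barkeshli and X.-G. Wen, Phys. Rev. B **81**, 045323 (2010).

[17] S. Klevtsov, arXiv:1712.09980; S. Klevtsov and D. Zvonkine, Phys. Rev. Lett. **128**, 036602 (2022).

[18] N. Sopenko, arXiv:2301.08697.

[19] D. Mumford, *Tata Lectures on Theta I, II* (Birkhäuser, 1983, 1984); E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris, *Geometry of Algebraic Curves I* (Springer, 1985).

[20] N. Read, Phys. Rev. B **79**, 045308 (2009).

[21] E. Knill and R. Laflamme, Phys. Rev. A **55**, 900 (1997).

[22] F. Iemini, L. Mazza, D. Rossini, R. Fazio, and S. Diehl, Phys. Rev. Lett. **115**, 156402 (2015); N. Lang and H. P. Büchler, Phys. Rev. B **92**, 041118 (2015).

[23] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026).

[24] J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978); D. C. Brydges and P. Federbush, Commun. Math. Phys. **73**, 197 (1980).

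---

# Supplemental Material

## S1. Definitions and theta-function identities

*Conventions.* We construct $\mu_p$ from radial bumps in holomorphic local coordinates, patched with a partition of unity and symmetrized under $\iota$. The metric, the densities $\mu_p$, and their first few derivatives are bounded uniformly in the system size.

Point values in $H$ are understood as for a pseudopotential. They are well defined on null vectors of $H_0$, which are holomorphic up to $J$. Values on the banks of a trench are boundary values in the sense of distributions. Only the joint null space of the terms is used.

*Identities (a)–(c).* We use two standard formulas [19]:

$$\theta(x+u+\tau v)=\pm e^{-\pi i\,v\cdot\tau v-2\pi i\,v\cdot x}\theta(x),\qquad\theta(A_p-A_{p'})=\mathcal E(p,p')\sqrt{\omega_\theta(p)\,\omega_\theta(p')}.$$

Here $\mathcal E$ is the prime form, whose only zero is a simple one at $p=p'$.

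Since $\omega_\theta$ is odd under $\iota$, we have $r\propto\mathcal E(p,p')/\mathcal E(p,\iota p')$ and $\omega_\theta/\theta(2A_p)\propto1/\mathcal E(p,\iota p)$. Thus $r$ has only a simple zero at $p=p'$ and a simple pole at $p=\iota p'$. The function $f$ has poles of order $m$ at the endpoints, zeros of order $m$ over infinity, and no other zeros or poles.

Under $A_p\to A_p+w$,

$$r(p,p')\to e^{4\pi i\,v\cdot A_{p'}}r(p,p'),\qquad f(p)\to e^{2\pi im\,v\cdot\tau v+4\pi im\,v\cdot A_p}f(p).$$

Multiplying these factors gives (a).

Because $\theta$ is odd, $r(\iota p,p')=1/r(p,p')$ and $f(\iota p)=f(p)$. As $p'\to\iota p$,

$$r(p,p')\simeq\frac{\theta(2A_p)}{(z-z')\,\omega_\theta(p)/dz},$$

so $f(p)f(p')r(p,p')^m\simeq(z-z')^{-m}$. In Eq. (2) the pair drops out of all smeared terms and all cross terms. It contributes $2\ln|z-z'|$ to $\sum\mathcal G$. This gives (b).

Next,

$$\mathcal G(p,p')=-\ln|r(p,p')|-4\pi\operatorname{Im}A_p\cdot Y^{-1}\operatorname{Im}A_{p'},\tag{S1}$$

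because the right side is single valued, odd, and harmonic apart from the required singularities. Its diagonal value is $-(2/m)\ln|f(p)|-4\pi\operatorname{Im}A_p\cdot Y^{-1}\operatorname{Im}A_p$. Substitution in Eq. (2) gives (c). The energy $E$ is nonnegative because it is proportional to the field energy of the smeared charges and their images. At fixed $N$ it is also bounded.

*The factor $t$.* In terms of $\Psi/J$, Eq. (5) says that the particle function on one bank equals $\tilde\Delta=\Delta\,(1+|x|^2)^{N_\phi}$ times the hole function on the other. The function $\tilde\Delta$ and its square root extend holomorphically to a neighborhood of each arc.

We use $\tilde\Delta$ to glue functions of growth $z^{N_\phi}$ on the upper sheet to functions of growth $z^{-N_\phi}$ on the lower sheet. This defines a holomorphic line bundle on $\Sigma$. It has degree zero, since $\tilde\Delta$ does not wind on a circuit along one bank and back along the other.

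A bundle of degree zero has a nowhere-vanishing multivalued holomorphic section $t$ whose monodromies are constant phases. Since $\iota$ reverses every homology class, $t(p)t(\iota p)$ is single valued and holomorphic. It is therefore constant, and we normalize it to 1. The quantity $|t|^2(1+|z|^2)^{-qN_\phi}$ is bounded above and below on $\Sigma$.

## S2. Matrix elements as sine-Gordon integrals

In Secs. S2–S4 we have $t=1$. Give $\Theta$ the inner product with weight $e^{-4\pi m\operatorname{Im}X\cdot Y^{-1}\operatorname{Im}X}$. The $U_w$ are then unitary, and those with $w\in\Lambda/2m\Lambda$ form an orthogonal basis of operators.

The reproducing kernel of $\Theta$ is proportional to the image sum $\sum_wU_{2mw}B$ of the planar kernel

$$B(X,\bar X')=e^{-\pi m(X-\bar X')\cdot Y^{-1}(X-\bar X')}.$$

Expanding the rank-one operator $|\vartheta'\rangle\langle\vartheta|$ in the $U_w$ gives, with a constant $\gamma>0$,

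$$\vartheta'(X)\overline{\vartheta(X')}=\gamma\sum_{w\in\Lambda}(\vartheta,U_w^\dagger\vartheta')\,U_wB(X,\bar X').\tag{S2}$$

We apply this to $\overline{\Psi(c',p)}\,\Psi'(c,p)$, where $p=(p_1,\dots,p_N)$ are the spectator bosons. Let $X_c$ and $X_{c'}$ be the Abel sums of the insertions. Define

$$x=w+2m(X_c-X_{c'}),\qquad h_x(p)=2\pi\operatorname{Im}(\bar A_p\cdot Y^{-1}x).$$

The energy $E$ is a quadratic form in the charges. By Eq. (8), the modulus of the $w$ term is therefore

$$\zeta^{N+(n+n')/2}\exp\Big[-E\big(p+\tfrac{c+c'}2\big)-E\big(\tfrac{c-c'}2\big)-\frac{\pi}{4m}\bar x\cdot Y^{-1}x\Big],\tag{S3}$$

apart from the coefficient $\gamma(\vartheta,U_w^\dagger\vartheta')$. Its phase is a constant plus $\sum_i\alpha_w(p_i)$, where

$$\alpha_w(p)=m\sum_a\arg r(p,c_a)-m\sum_a\arg r(p,c'_a)-4\pi m\operatorname{Re}(X_c-X_{c'})\cdot Y^{-1}\operatorname{Im}A_p+h_w(p).\tag{S4}$$

The function $\alpha_w$ is single valued and odd modulo $2\pi$. Equation (S1) gives

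$$d\alpha_w=-m*d\mathcal G(\cdot,c-c')+dh_x.$$

Let $\Omega_w$ be this one-form with the point sources $c,c'$ replaced by smeared ones. It equals $d\alpha_w$ farther than distance 1 from the insertions and their images. Define the action

$$S(\Omega)=\frac1{16\pi m}\int_\Sigma|\Omega|^2.$$

The coexact and harmonic parts of $\Omega_w$ are orthogonal. Green's identity and the Riemann bilinear relations give

$$S(\Omega_w)=E\big(\tfrac{c-c'}2\big)+\frac\pi{4m}\bar x\cdot Y^{-1}x,$$

which reproduces the last two terms of Eq. (S3).

Let $\varphi$ be the odd real Gaussian field with action $S(d\varphi)$, and write $\mathbb E$ for its average. Its covariance is $2m\mathcal G$. With $\varphi_R(p)=\int\varphi\,d\mu_p$, we have $e^{-E(\rho)}=\mathbb E\,e^{i\varphi_R(\rho)}$ for any charge distribution $\rho$.

Even and odd $N$ are separated by inserting $[1\pm(-1)^N]/2$. The factor $(-1)^N$ shifts $\alpha_w$ by $\pi$. We therefore label sectors by $s=(w,\ell)$ with $\ell\in\{0,1\}$, and set

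$$\psi=\varphi_R+\alpha_w+\pi\ell\pmod{2\pi}.$$

The sum over $N$ exponentiates. Since $\psi$ is odd, $\int e^{i\psi}=\int\cos\psi$, and we obtain the exact formula

$$\langle\Psi|O|\Psi'\rangle=\frac\gamma2\,\zeta^{(n+n')/2}\sum_s(\vartheta,\mathcal U_s\vartheta')\,Z_s,\qquad|Z_s|\le e^{-S(\Omega_w)}\,\mathbb E\,e^{\zeta\int_\Sigma\cos\psi}.\tag{S5}$$

Here $\vartheta$ and $\vartheta'$ denote pairs in $\Theta\oplus\Theta$. Each $\mathcal U_s$ is unitary, and $\mathcal U_0$ is the exchange of the two components raised to the power $|n-n'|$. With no insertions, $Z_0$ equals its upper bound.

## S3. Domain-wall estimate

Sine-Gordon representations and Gaussian bounds are standard tools for Coulomb gases [24]. Here the plasma coupling is fixed by $m$, so we use large $\zeta$ in place of weak coupling.

Write $\langle\!\langle\cdot\rangle\!\rangle=\sum_se^{-S(\Omega_w)}\mathbb E[\cdot]$, with a subscript 0 when there are no insertions. Put

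$$W_U=e^{\zeta\int_U\cos\psi},\qquad\mathcal Z=\langle\!\langle W_\Sigma\rangle\!\rangle_0,\qquad\Xi=d\varphi+\Omega_w.$$

Call a nonnegative weight *admissible* if it is a superposition, with nonnegative coefficients, of characters $e^{i\sum n_a\psi(p_a)}$ with integer $n_a$. The weights $W_U$ are admissible, as are products of admissible weights.

*Gaussian domination.* For admissible $W$ and any odd one-form $\eta$,

$$\langle\!\langle We^{(\Xi,\eta)}\rangle\!\rangle\le e^{4\pi m\|\eta\|^2}\langle\!\langle W\rangle\!\rangle_0.\tag{S6}$$

To prove this, take one character and split $\eta$ into exact, coexact, and harmonic parts. Complete the square in each part.

- The average over $\varphi$ is $e^{4\pi m\|\eta_{\rm ex}\|^2}$ times its value at $\eta=0$, up to a phase.
- The coexact factor is at most $e^{4\pi m\|\eta_{\rm co}\|^2}$.
- The sum over $w$ is $e^{4\pi m\|\eta_{\rm harm}\|^2}$ times a shifted Gaussian lattice sum. After Poisson summation its terms are positive numbers multiplied by phases, and only the phases depend on the shift.
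- The sum over $\ell$ gives 0 or 2.

The remaining dependence on the insertions is a phase. Dropping all phases and summing over characters gives Eq. (S6). The argument also shows that every character has a nonnegative average in $\langle\!\langle\cdot\rangle\!\rangle_0$.

Now tile $\Sigma$ by uniformly regular cells of unit size, symmetrically under $\iota$, and count a cell and its image as one. Consider only cells farther than 4 from the ball containing the insertions. Call a cell *bad* if $\psi=\pi$ somewhere in it, and *steep* if $|\nabla\psi|>\lambda$ somewhere in it. Below, $C$ and $c$ denote positive constants independent of $\zeta$, $\lambda$, $\delta$, the insertions, and the geometry.

*Steep cells.* On the cells considered, $\nabla\psi(p)$ and its derivatives are linear functionals of $\Xi$, supported near $p$ and bounded in $L^2$. For a union $U$ of $M$ cells, the sum of the squared $H^2$ norms of $\nabla\psi$ can therefore be written as $\|\mathsf B\Xi\|^2$, with $\|\mathsf B\|\le C$ and $\operatorname{Tr}\mathsf B\mathsf B^\dagger\le CM$.

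A Hubbard-Stratonovich transformation and Eq. (S6) give, for a small fixed $\kappa>0$,

$$\langle\!\langle W_\Sigma\,e^{\kappa\|\mathsf B\Xi\|^2}\rangle\!\rangle\le\mathcal Z\det(1-16\pi m\kappa\,\mathsf B\mathsf B^\dagger)^{-1/2}\le\mathcal Ze^{CM}.$$

By the Sobolev inequality each steep cell contributes at least $c\lambda^2$ to $\|\mathsf B\Xi\|^2$. Hence

$$\langle\!\langle W_\Sigma\,;\ \text{all }M\text{ cells steep}\rangle\!\rangle\le\mathcal Z\,e^{-(c\lambda^2-C)M}.\tag{S7}$$

*Bad cells that are not steep.* Take $\lambda\ge1$. Each such cell contributes at least $c/\lambda^2$ to $V=\int_U(1-\cos\psi)$. Let $\langle\cdot\rangle'$ be the normalized average with no insertions and weight $W_{\Sigma\setminus U}$. Equation (S6) at $\eta=0$ gives

$$\langle\!\langle W_\Sigma\,e^{\zeta V}\rangle\!\rangle\le e^{\zeta|U|}\langle\!\langle W_{\Sigma\setminus U}\rangle\!\rangle_0=\frac{\mathcal Z}{\langle e^{-\zeta V}\rangle'}.$$

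To bound the denominator, choose a $\delta$-net of at most $CM/\delta^2$ points $p_a$ in $U$. Define

$$K=\prod_a\max\big(0,\,1-|\psi(p_a)|/\delta\big),$$

with $\psi(p_a)$ taken in $(-\pi,\pi]$. The triangle function has nonnegative Fourier coefficients and mean $\delta/2\pi$. Thus $K$ is admissible, $K\le1$, and $\langle K\rangle'\ge(\delta/2\pi)^{CM/\delta^2}$.

In the average reweighted by $K$, we have $|\psi(p_a)|\le\delta$, and Eq. (S6) bounds the mean of $|\nabla\psi|^2$ by $C$. The mean of $V$ is then at most $C\delta^2M$. Jensen's inequality gives $\langle e^{-\zeta V}\rangle'\ge\langle K\rangle'e^{-C\zeta\delta^2M}$. Therefore

$$\langle\!\langle W_\Sigma\,;\ \text{all }M\text{ cells bad, not steep}\rangle\!\rangle\le\mathcal Z\exp\Big\{-M\Big[\zeta\Big(\frac c{\lambda^2}-C\delta^2\Big)-\frac C{\delta^2}\ln\frac{2\pi}\delta\Big]\Big\}.\tag{S8}$$

*Counting chains.* Given any $C_*$, choose $\lambda$ large, then $\delta$ small, then $\zeta_0$ large, so that Eqs. (S7) and (S8) are both at most $\mathcal Ze^{-C_*M}$ for $\zeta\ge\zeta_0$. Among $M$ bad cells at least half are of one kind. Any specified $M$ cells are thus all bad with weight at most $2^{M+1}e^{-C_*M/2}\mathcal Z$.

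There are at most $\mathcal A\,C^M$ chains of $M$ touching cells. A connected set of diameter above $L/20$ contains a chain with $M\ge cL$. For large $C_*$ we conclude that

$$\langle\!\langle W_\Sigma\,;\ \text{some bad cluster has diameter}>L/20\rangle\!\rangle\le\varepsilon\mathcal Z.\tag{S9}$$

Diameters are measured after projection to the sphere.

## S4. The surviving sector

Let $\mathcal B$ be the ball of radius $L/3$ concentric with the ball containing the insertions. It contains at most one endpoint. If it contains one, take that endpoint as the base point of the Abel map, and lift the insertions to the disk over $\mathcal B$ that contains the base point. Otherwise lift the two sheets over $\mathcal B$ to disks related by $A\to-A$.

Suppose a configuration has no bad cluster of diameter above $L/20$. We show that it belongs to the sector $s=0$.

Add the cells excluded in Sec. S3 to the bad cells. For large $L$ each resulting cluster has diameter below $L/4$, and the cluster containing the insertions lies in $\mathcal B$. Thicken the clusters slightly and fill their holes. This gives disjoint disks on the sphere, each containing at most one endpoint, whose preimages are disks in $\Sigma$.

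The complement $\Sigma'$ of these disks is connected and $\iota$-invariant, and it contains a representative of every homology class of $\Sigma$. On $\Sigma'$ the field $\psi$ avoids $\pi$. It therefore lifts to an odd real function and can be deformed to zero through odd maps.

Next we remove the insertions without leaving their disk.

- If their disk contains the endpoint, move them all there. At the base point $A=0$ and $r=1$.
- If it does not, $\psi$ has no winding around either preimage of the disk. The net vorticity on each sheet is then zero, so $n-n'$ is even and the insertions cancel when brought together.

In both cases Eq. (S4) is deformed continuously into $h_w$ on $\Sigma'$. Scaling $\varphi_R$ to zero shows that $h_w+\pi\ell$ can be deformed to zero through odd maps on $\Sigma'$. Its winding numbers vanish, so $w=0$. For an odd map without winding, a real lift satisfies $\psi(p)+\psi(\iota p)\in2\pi\mathbb Z$, and the parity of this integer is a deformation invariant. That parity is $\ell$, so $\ell=0$.

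Equations (S5), (S6), and (S9) now give

$$\sum_{s\ne0}|Z_s|\le\varepsilon\mathcal Z,\qquad|Z_0|\le\mathcal Z.$$

If $\mathcal B$ contains no endpoint and $n-n'$ is odd, every configuration has a long cluster, so $|Z_0|\le\varepsilon\mathcal Z$ as well.

With no insertions, $Z_0\ge(1-\varepsilon)\mathcal Z$. The Gram matrix of the states (7) is therefore $\tfrac\gamma2Z_0[1+O(\varepsilon)]$ with respect to the inner product on $\Theta\oplus\Theta$. This proves that $\Gamma_j$ and $\beta_j$ are unitary up to $O(\varepsilon)$. Finally, with the base point at $e_j$, the exchange of the two components is $\pm\beta_j$. Normalizing Eq. (S5) by the Gram matrix gives Eq. (13).

## S5. Solutions at fixed total atom number

Suppose $F_N=\Psi_N/J$ satisfies the null conditions in the sectors $Q\le\mathcal N$, with $\mathcal N\ge1$. Put $\tilde F_N=F_N\prod_{i<j}(z_i-z_j)^m$.

Fix all points but one on the lower sheet. The remaining point may range over the whole of $\Sigma$, because then $Q\le2-N\le\mathcal N$. Square integrability shows that, in this variable, $\tilde F_N$ is a meromorphic section of the line bundle of Sec. S1. Its poles lie only at the endpoints and over infinity, and their orders are bounded in terms of $m$ and $N$. Such sections form a finite-dimensional space $\mathcal V$.

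A function on the $N$-fold product of the lower sheet that lies in $\mathcal V$ in each variable separately belongs to $\mathcal V^{\otimes N}$. It therefore extends meromorphically to $\Sigma^N$. The sectors $Q\le\mathcal N$ are joined to one another by the trench condition, so the extension agrees with the given function in all of them and is unique.

It follows that $G_N=F_N/(\Phi_N\prod t)$ is meromorphic everywhere. Each of its possible polar divisors is irreducible and meets the region where $G_N$ is already known to be regular. Hence $G_N$ is holomorphic. The pair condition and the endpoint conditions are analytic identities that hold on an open set, so they hold everywhere. The argument of the main text now gives Eq. (7), with $\beta_j=\sigma_j$ when $H_{\rm end}$ is present.
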